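# Rigorous Bounds on the Phase Diagram and Dynamics of a Dilute Dipolar Ising Magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results for the site-diluted dipolar Ising model of LiHo$_x$Y$_{1-x}$F$_4$ at small $x$, without truncating the interaction. First, above a temperature proportional to $x$, the spin-glass susceptibility and correlation length are bounded, uniformly in sample shape and applied fields. The glass temperature therefore vanishes at least linearly in $x$. This remains true when hyperfine coupling and single-ion tunneling are included. Second, for large $T/x$, the ac susceptibility under heat-bath dynamics is uniformly close to a Debye line at the single-ion flip time. Third, as $T/x$ becomes small in the dilute limit, the spin-glass susceptibility exceeds any bound and the entropy per spin tends to zero. Glassy correlations thus develop, and essentially all of the entropy is released, at temperatures of order $x$. We do not prove that the glass temperature is nonzero, and our constants are far from optimal.

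## I. INTRODUCTION

The series LiHo$_x$Y$_{1-x}$F$_4$ is the standard realization of Ising dipoles at random positions, and its behavior at small $x$ has been contested for decades. Quilliam, Meng and Kycia [1] obtained glass temperatures $T_g$ from dynamical scaling of the ac susceptibility. They found 65 mK at $x=0.080$, 42 mK at $x=0.045$, and 33–46 mK at $x=0.018$.

Their work left three questions about the dilute limit. The fitted $T_g$ hardly falls between the last two concentrations, and they allowed that it might really be enhanced at low $x$. The relaxation slows greatly on dilution, which they attributed to single-ion physics. Finally, the specific heat peaks near 120 mK at every concentration, and the measured entropy suggests a residual part that grows with dilution.

The strongest theoretical evidence is numerical. Following Tam and Gingras [2], Andresen *et al.* [3] found $T_g=0.59(1)\,x$ K down to $x=10^{-3}$, the linear law expected from virial and mean-field arguments [4,5]. They also described rigorous conclusions as out of reach. We know of no earlier proof even that $T_g\to0$ as $x\to0$.

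Here we prove that $T_g\le Cx$ for all sufficiently small $x$. We also prove that the temperature at which the spin-glass susceptibility reaches any prescribed large value lies between two multiples of $x$, and that the residual entropy vanishes as $x\to0$. Section II defines the model, Sec. III develops the method, and Sec. IV states and proves the results. Sections V and VI discuss their scope and compare them with earlier work.

## II. BACKGROUND

Let $\Lambda$ be a finite set of Ho sites. The lattice has site density $\rho$ and nearest-neighbor distance $d$. Each site is occupied independently with probability $x$. We write $X$ for the occupied set and $N=x|\Lambda|$. With $k_B=1$ and $s_i=\pm1$,

$$\mathcal H=\sum_{i<j}J_{ij}s_is_j-\sum_ih_is_i,\qquad J_{ij}=D\,\frac{r_{ij}^2-3z_{ij}^2}{r_{ij}^5}+J_{\rm ex}\,\delta_{r_{ij},d}.\tag{1}$$

For the parameters of Ref. [3], the interaction at the mean spacing is

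$$T_x=x\rho D\simeq0.41\,x\ \mathrm K .$$

Thermal and disorder averages are denoted by $\langle\cdot\rangle$ and $[\cdot]$. The average $[\cdot]_{ij}$ is conditioned on sites $i$ and $j$ being occupied. We define

$$\Gamma_{ij}=\langle s_is_j\rangle-\langle s_i\rangle\langle s_j\rangle,\qquad \chi_{SG}=\frac1N\Big[\sum_{i,j\in X}\Gamma_{ij}^2\Big].$$

The glass temperature $T_g$ is the lowest temperature above which $\chi_{SG}$ is bounded uniformly in $\Lambda$. The averaged Gibbs entropy divided by $N$ is denoted by $S$.

Two features obstruct the usual high-temperature methods. The sum $\sum_j|J_{ij}|$ diverges with the sample size. Moreover, at $T\sim T_x$ a large sample contains arbitrarily large, fully occupied regions that are far below their own ordering scale. Such Griffiths regions have been controlled for short-range interactions [6,7]. Non-summable interactions have been controlled when the couplings are independent and have mean zero [8]. Neither assumption holds for Eq. (1).

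We use two standard convexity theorems in finite dimensions.

* **Prékopa [9].** If $W(t,\xi)$ is jointly convex, then $-\ln\int e^{-W}d\xi$ is convex in $t$.
* **Brascamp–Lieb [10].** For a probability density proportional to $e^{-W}$ with $W''\ge m>0$, one has $\mathrm{Var}f\le\langle|\nabla f|^2\rangle/m$. Hence the covariance of two functions is at most the product of their Lipschitz constants divided by $m$.

## III. METHOD

We enclose the spins in cavities from which magnetic flux cannot escape, so that different cavities are independent. We then restore the missing flux by a Gaussian integral. The cavities are chosen so that the integrand is log-concave.

Several ingredients are borrowed. Smearing moments over balls goes back to Onsager [11]. Combining a Gaussian transformation with convexity follows Bauerschmidt and Bodineau [12], whose criterion involves the norm of the whole coupling matrix and so does not improve with dilution. The iteration in Lemma 2 is modeled on Campanato's method for elliptic equations. The counting in Sec. III D is of the kind used in Refs. [13,14].

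Fix $0<\eta<1$ and put $\alpha=(6-\eta)/4$, so that $1<\alpha<3/2$. Choose numbers $\lambda\ge2$, $\gamma>0$ and $L$ with

$$(2/\lambda)^{3/2}\le\tfrac12\lambda^{-\alpha},\qquad \gamma\le\tfrac16\lambda^{-\alpha},\qquad L\ge500\lambda.\tag{2}$$

Constants $C$ may depend on these numbers and on the lattice, but not on $x$, $T$, $\Lambda$ or the fields. Until Sec. IV C, the unit of length in the proofs is

$$\ell=\max\{d,(3D/\gamma T)^{1/3}\},\qquad\text{so that}\qquad g\equiv\frac{3D}{T\ell^3}\le\gamma .$$

The open ball of radius $R$ about spin $i$ is $O_i(R)$.

### A. Cavities

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of square-integrable vector fields. Let $v_i$ equal $\sqrt{3g/4\pi}\,\hat z$ on $O_i(1)$ and zero elsewhere, so that $\|v_i\|^2=g$. Put $v=\sum_is_iv_i$.

The projector $\Pi$ onto divergence-free fields has symbol $\delta_{ab}-k_ak_b/k^2$. By the mean-value property of harmonic functions,

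$$(v_i,\Pi v_j)=\frac g3\,\frac{3z_{ij}^2-r_{ij}^2}{r_{ij}^5}=-\frac{J_{ij}}T\qquad(r_{ij}\ge2).\tag{3}$$

The Boltzmann weight is therefore proportional to

$$\exp\Big(\tfrac12\|\Pi v\|^2+\sum_{i<j,\ r_{ij}<2}K'_{ij}s_is_j\Big)\prod_iw_i(s_i).\tag{4}$$

The couplings $K'_{ij}$ include the exchange, and their size will never matter. We allow arbitrary single-spin weights $w_i\ge0$, not identically zero. This covers all fields and also allows a spin to be held fixed.

For an open set $U$, let $\mathcal D(U)$ be the closure of the smooth divergence-free fields with compact support in $U$. Let $\Pi_U$ be the projector onto $\mathcal D(U)$.

Suppose that $U$ contains the unit balls of a set of spins $Y$. The *system* $(Y,U)$ is Eq. (4) restricted to $Y$, with $\Pi_U$ in place of $\Pi$. The physical model is $(X,\mathbb R^3)$. Spins in different connected components of $U$ are independent. Holding some spins fixed only changes the weights of the others.

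Let $\mathcal P(U)$ be the space of *probe fields*, which are divergence-free in $U$ and orthogonal to $\mathcal D(U)$. The definitions give three properties.

* A probe field is also curl-free in $U$, and hence harmonic there.
* Its restriction to a union of components of $U$ is again a probe field.
* If $U\subset V$, then $\mathcal P(V)$ and $\mathcal D(V)\ominus\mathcal D(U)$ are mutually orthogonal subspaces of $\mathcal P(U)$.

We need two measures of response. Both are suprema over all weights and over all $\mathbf B\in\mathcal P(U)$ with $\|\mathbf B\|=1$.

* $\kappa(Y,U)$ is the largest variance of $(\mathbf B,v)$.
* $a_i(Y,U)$ is the largest change in the mean of $(\mathbf B,v)$ caused by changing the value at which $s_i$ is held.

By independence, $\kappa$ is the maximum of its values on the components of $U$. Likewise, $a_i$ involves only the restriction of $\mathbf B$ to the component containing $i$.

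### B. Enlarging a cavity

**Lemma 1.** Let $U\subset V$ and $0<\kappa<1$.

(a) If $\kappa(Y,U)\le\kappa$, then $\kappa(Y,V)\le\kappa$. Moreover, in $(Y,V)$ every $\mathbf B\in\mathcal P(U)$ satisfies
$$\mathrm{Var}(\mathbf B,v)\le\frac{\kappa}{1-\kappa}\|\mathbf B\|^2 .$$

(b) If in addition $i$ and $j$ lie in different components of $U$, then in $(Y,V)$
$$|\Gamma_{ij}|\le\frac{a_i(Y,U)\,a_j(Y,U)}{4(1-\kappa)} .$$

(c) Assume only that $\kappa(Y\setminus i,U)\le\kappa$. Suppose that every unit field in $\mathcal P(V)$ has norm at most $\theta$ on the component of $U$ containing $i$. Then
$$a_i(Y,V)\le\Big(\theta+\frac\kappa{1-\kappa}\Big)a_i(Y,U).$$

*Proof.* Let $F(\mathbf B)=\ln\langle e^{(\mathbf B,v)}\rangle$ in $(Y,U)$. The exponential only modifies the weights, so $0\le F''\le\kappa$ on $\mathcal P(U)$.

Let $\xi$ range over the finite-dimensional span of the fields $(\Pi_V-\Pi_U)v_j$. Since
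$$\|\Pi_Vv\|^2=\|\Pi_Uv\|^2+\|(\Pi_V-\Pi_U)v\|^2,$$
the system $(Y,V)$ is a mixture of systems $(Y,U)$ tilted by $e^{(\xi,v)}$. The mixing density is

$$\pi(\xi)\propto e^{-\|\xi\|^2/2+F(\xi)}.\tag{5}$$

The Brascamp–Lieb inequality applies to $\pi$ with $m=1-\kappa$.

(a) The function
$$\tfrac12ct^2\|\mathbf B\|^2+\tfrac12\|\xi\|^2-F(t\mathbf B+\xi)$$
is jointly convex provided that $\kappa\|t\mathbf B+\xi\|^2\le ct^2\|\mathbf B\|^2+\|\xi\|^2$ for all $t$ and $\xi$. This always holds with $c=\kappa/(1-\kappa)$. It holds with $c=\kappa$ when $\mathbf B\in\mathcal P(V)$, because then $\mathbf B\perp\xi$. By Prékopa's theorem,
$$\tfrac12ct^2\|\mathbf B\|^2-\ln\langle e^{t(\mathbf B,v)}\rangle_{(Y,V)}$$
is convex. Its second derivative at $t=0$ gives both claims.

(b) Given $\xi$, the two spins are independent. Thus $\Gamma_{ij}$ is the covariance under $\pi$ of their conditional means. The derivative of $\langle s_i\rangle_\xi$ along a unit probe field $\mathbf B$ is the covariance of $s_i$ with $(\mathbf B,v)$, which is at most $a_i/2$ in modulus. Apply the Brascamp–Lieb inequality.

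(c) Define $F_0$ and $F_1$ like $F$, but with $s_i$ held at its two values. Put $F_t=(1-t)F_0+tF_1$, and let $\pi_t$ be the corresponding density (5). Again $0\le F_t''\le\kappa$.

For a unit field $\mathbf B\in\mathcal P(V)$, the two means to be compared are the values of $\int\partial_{\mathbf B}F_t\,d\pi_t$ at $t=0$ and $t=1$. The $t$ derivative of this integral is

$$\int\partial_{\mathbf B}(F_1-F_0)\,d\pi_t+\mathrm{Cov}_{\pi_t}(\partial_{\mathbf B}F_t,\,F_1-F_0).$$

The first term is at most $\theta a_i(Y,U)$ in modulus. The two functions in the second term have Lipschitz constants at most $\kappa$ and $a_i(Y,U)$. The Brascamp–Lieb inequality completes the proof. ∎

Part (a) shows that enlarging a cavity never increases $\kappa$. Part (c) shows that it can reduce the influence of a given spin.

**Lemma 2.** Write $U^R=U\cup O_i(R)$ and let $R_0\ge1$. Suppose that $\kappa(Y\setminus i,U)\le2g$. Suppose also that, for every $R\ge R_0$, each component of $U$ meeting $O_i(R)$ has diameter at most $R$. Then for $R\ge R_0$ and $V\supset U^R$,

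$$a_i(Y,V)\le2\,(\lambda R_0/R)^\alpha\,a_i(Y,U^{R_0}).\tag{6}$$

*Proof.* By Lemma 1(a), $\kappa(Y\setminus i,U^R)\le2g$ for all $R$. The component of $U^R$ containing $i$ lies in $O_i(2R)$.

A field $\mathbf B\in\mathcal P(U^{\lambda R})$ is harmonic in $O_i(\lambda R)$, so the average of $|\mathbf B|^2$ over concentric balls increases with their radius. Lemma 1(c) therefore applies to $U^R\subset U^{\lambda R}$ with $\theta=(2/\lambda)^{3/2}$. By Eq. (2),
$$\theta+\frac{2g}{1-2g}\le\lambda^{-\alpha}.$$

Iterate from $R_0$ to the largest radius $\lambda^nR_0$ not exceeding $R$. A last step to $V$, with $\theta=1$, costs a factor of at most 2. ∎

### C. A hierarchy of cavities

We assign a level to every spin. At stage $k$ the unassigned spins, $X_k$, are partitioned into *$k$-groups*. Initially $X_0=X$ and the groups are single spins. Two $k$-groups are *neighbors* if their distance is at most $8L^k$.

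1. Set aside every group that has no neighbor. Its spins receive level $k$.
2. Among the other groups, choose a maximal collection of disjoint neighboring pairs.
3. Attach each leftover group to a pair containing one of its neighbors. Such a pair exists by maximality.

The resulting unions are the $(k+1)$-groups.

By induction, a $k$-group has diameter at most $L^k$ and contains between $2^k$ and $200^k$ spins. Indeed, a pair has diameter at most $10L^k$, and attachments raise this to at most $28L^k\le L^{k+1}$. Leftover groups are more than $8L^k$ apart. Those attached to one pair all meet a ball of radius $18L^k$, so comparing volumes shows that there are at most $(22/4)^3<167$ of them. Since $X$ is finite, the procedure terminates.

Let $Y_k$ be the set of spins of level at most $k$. Give each spin of level $m$ a ball of radius $L^m$, and let $U_k$ be the union of the balls of $Y_k$. Let $U_*$ be the union of all the balls. We use two geometric facts.

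**(G1)** *A component of $U_k$ has diameter at most $4L^k$ and contains at most one group of level $k$.*

This is clear for $k=0$. Suppose that two level-$k$ balls meet each other or meet the same component of $U_{k-1}$. Their centers are then within $2L^k+4L^{k-1}<8L^k$, so they belong to the same group. The diameter of a component is consequently at most $L^k+2(L^k+4L^{k-1})\le4L^k$.

**(G2)** *If a point is more than $8L^m$ from all spins of level $m$, then its distance from any component whose highest level is $m$ exceeds $4L^m$, and hence exceeds that component's diameter.*

This follows from (G1), because such a component is a component of $U_m$.

**Lemma 3.** For every finite set $X$,

$$\kappa(X,U_*)\le g\,\big(1+(500\lambda/L)^2\big)\le2g.\tag{7}$$

*Proof.* Put $\kappa_k=\kappa(Y_k,U_k)$. Each component of $U_0$ holds one spin, so $\kappa_0\le g$.

Assume that $\kappa_k\le2g$, and let spin $i$ have level $k+1$. For each $m\le k$, it is more than $8L^m$ from all spins of level $m$. By (G2), Lemma 2 applies with $Y=Y_k\cup i$, $U=U_k$ and $R_0=1$. The ball $O_i(1)$ is disjoint from $U_k$, so the initial value of $a_i$ is at most $2\sqrt g$. Hence

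$$a_i(Y_k\cup i,U_{k+1})\le4\sqrt g\,\lambda/L^{k+1}.\tag{8}$$

Now take a unit probe field on one component of $U_{k+1}$. Condition on the spins of level $k+1$ in that component, of which there are at most $200^{k+1}$. By Lemma 1(a), the conditional variance of $(\mathbf B,v)$ is at most $\kappa_k$.

Changing the conditioned spins one at a time shows that the conditional mean has a range of at most $200^{k+1}$ times the bound (8). A variance is at most a quarter of the squared range, so

$$\kappa_{k+1}\le\kappa_k+4g\lambda^2(200/L)^{2(k+1)}.$$

Summing the geometric series closes the induction and gives Eq. (7). ∎

### D. Rarity of large groups

Since $\ell\ge d$, a ball of radius $R\ge1$ contains on average at most $pR^3$ spins, where $p=C_1x\rho\ell^3$ and $C_1$ depends only on the lattice. Thus $p$ is small whenever $x$ and $T_x/T$ are small. We assume that $pL^6\le1/2$.

A *0-tree* is a single site, called its root. A *$k$-tree* is an ordered pair of disjoint $(k-1)$-trees whose roots are within $L^k$; its root is that of the first. Every $k$-group contains a fully occupied $k$-tree.

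Let $q_k$ be $x^{2^k-1}$ times the maximal number of $k$-trees with a given root. Then $q_0=1$ and $q_k\le pL^{3k}q_{k-1}^2$, so

$$q_k\le p^{2^k-1}L^{3(2^{k+1}-k-2)}\le(pL^6)^{2^k-1}.$$

Let $m_i$ be the largest $k$ for which $X_k$ has a spin within $8L^k$ of spin $i$, and put $R_i=8L^{m_i}$.

If $m_i=k\ge2$, there are four disjoint occupied $(k-2)$-trees within $9L^k$ of $i$. One of them avoids both $i$ and any other specified site $j$. Given that $i$ and $j$ are occupied, the probability that $m_i=k$ is therefore at most $p(9L^k)^3q_{k-2}$. This is doubly exponentially small in $k$. Hence **every moment $[R_i^n]_{ij}$ is bounded by a constant.**

Similarly, given only that $i$ is occupied, the probability that $m_i=k\ge1$ is at most $p(9L^k)^3q_{k-1}$. Since the level of $i$ is at most $m_i$,

$$\big[\#\{i:m_i\ge1\}\big]\le CpN,\qquad[\mathrm{vol}\,U_*]\le\tfrac{4\pi}3(1+Cp)N.\tag{9}$$

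## IV. RESULTS

### A. Glass temperature

**Theorem 1.** *Let $0<\eta<1$ and $\ell_T=\max\{d,(D/T)^{1/3}\}$. There are constants $x_0>0$ and $C$ such that the following holds for $x\le x_0$ and $T\ge CT_x$. For every sample and all fields $h_i$, which may depend on $X$,*

$$[\Gamma_{ij}^2]_{ij}\le\frac C{(1+r_{ij}/\ell_T)^{6-\eta}},\qquad\chi_{SG}<2,\qquad\frac1N\Big[\sum_{i,j}r_{ij}^2\Gamma_{ij}^2\Big]\le C\ell_T^2.\tag{10}$$

*In particular, $T_g\le CT_x$.*

The last inequality bounds the second-moment spin-glass correlation length.

*Proof.* Lemma 2 applies with $Y=X$, $U=U_*$ and $R_0=R_i$. Components whose highest level is at most $m_i$ are small enough by (G1), and the others are covered by (G2). Also $\kappa(X\setminus i,U_*)\le2g$ by Lemma 3, since the weights may hold $s_i$ fixed.

We bound the initial value of $a_i$ by counting spins. The component of $U_*^{R_i}$ containing $i$ lies in $O_i(2R_i)$, where all spins have level at most $m_i$. Two spins within distance 8 are always set aside in the same group. A unit cube therefore holds at most $200^{m_i}\le R_i$ of these spins. It follows that $a_i(X,U_*^{R_i})\le CR_i^4$.

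Suppose that $r=r_{ij}\ge4\max(R_i,R_j)$, and set
$$V=U_*\cup O_i(r/4)\cup O_j(r/4).$$
The components of $V$ containing $i$ and $j$ lie in the disjoint balls $O_i(r/2)$ and $O_j(r/2)$. Lemma 2 gives $a_i(X,V)\le CR_i^6r^{-\alpha}$, and likewise for $j$. Lemma 1(b), applied to $V\subset\mathbb R^3$, then yields

$$|\Gamma_{ij}|\le C(R_iR_j)^6(1+r)^{-2\alpha}.$$

For smaller $r$ this bound follows from $|\Gamma_{ij}|\le1$.

Squaring and using the moment bounds of Sec. III D proves the first inequality in Eq. (10). Summing over $j$ gives $\chi_{SG}\le1+Cp$, which is below 2 for small $p$. The sum weighted by $r^2$ converges because $\eta<1$. ∎

#### Hyperfine coupling and tunneling

Theorem 1 extends to the quantum Hamiltonians

$$\mathcal H=\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j+\sum_i(\mathcal H_i-h_i\sigma_i^z),\tag{11}$$

with $\Gamma_{ij}=T\,\partial\langle\sigma^z_i\rangle/\partial h_j$. Here $\mathcal H_i$ is any finite single-ion matrix whose off-diagonal elements are nonpositive in a basis that diagonalizes $\sigma_i^z=\pm1$.

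This class contains transverse fields. It also contains the electronuclear model of Schechter and Stamp [15], with longitudinal hyperfine coupling and tunneling between $|{\uparrow},m\rangle$ and $|{\downarrow},-m\rangle$. Each state there has a single partner, so the phases of the tunneling amplitudes can be absorbed into the basis.

To prove the extension, apply the Trotter formula with $n$ slices and sum over the nuclear labels. Each spin becomes a unit vector $\mathbf s_i\in\{\pm n^{-1/2}\}^n$ with a nonnegative weight. The interaction becomes $J_{ij}\,\mathbf s_i\cdot\mathbf s_j$. Take $v=\sum_iv_i\otimes\mathbf s_i$, let the projectors act on each slice, and define $a_i$ using any two values of $\mathbf s_i$.

The arguments above used only $|s_i|=1$, so they apply with the same constants. They bound the covariance of the time averages $\mathbf s_i\cdot\mathbf e$ and $\mathbf s_j\cdot\mathbf e$, where $\mathbf e=n^{-1/2}(1,\dots,1)$. This covariance tends to $\Gamma_{ij}$ as $n\to\infty$.

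### B. ac susceptibility

Return to Eq. (1) in zero field. Let each spin be resampled from its conditional Gibbs distribution at rate $1/\tau_s$. The single-ion time $\tau_s$ may depend on $x$ and $T$ in any way. Let $\chi(\omega)=\chi'-i\chi''$ be the averaged susceptibility per spin.

**Theorem 2.** *For each $\delta>0$ there are $x_0>0$ and $C$ such that, for $x\le x_0$, $T\ge CT_x$ and every sample,*

$$\sup_\omega\Big|T\chi(\omega)-\frac1{1+i\omega\tau_s}\Big|\le\delta,\qquad S\ge\ln2-\delta.\tag{12}$$

*If $\delta\le1/36$ and $\chi''$ is maximal at $\omega=1/\tau_{\rm Max}$, then $|\ln(\tau_{\rm Max}/\tau_s)|\le3\sqrt\delta$.*

*Proof.* Let $M=\sum_is_i$ and $\mathcal L=\sum_i(1-E_i)$, where $E_i$ averages over $s_i$ with the other spins fixed. The fluctuation-dissipation theorem gives

$$T\chi(\omega)=\int\frac{y}{y+i\omega\tau_s}\,\mu(dy),$$

where $\mu$ is the averaged spectral measure of $\mathcal L$ for the observable $M/\sqrt N$. We estimate its moments $\mu_0$, $\mu_1$ and $\mu_2$.

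Write $K_{ij}=-J_{ij}/T$ and $\phi_i=\sum_{j\ne i}K_{ij}s_j$. Put $u_i=\mathrm{sech}^2\phi_i$ and $\tilde s_i=s_i-\tanh\phi_i$. Then
$$\mathcal LM=\sum_i\tilde s_i,\qquad E_i\tilde s_i=0,\qquad E_i(\tilde s_is_i)=u_i .$$

*Zeroth moment.* The field equal to $\hat z$ on $U_*$ and zero elsewhere is a probe field, with $(\mathbf B,v)=\sqrt{4\pi g/3}\,M$. Lemma 1(a) and Eqs. (7) and (9) give

$$\mu_0\le\frac{\big(1+(500\lambda/L)^2\big)(1+Cp)}{1-2g}.$$

*First moment.* We have $\mu_1=N^{-1}[\sum_i\langle u_i\rangle]\le1$. If $m_i=0$, then $O_i(1)$ is a component of $U_*$. The restriction of $\Pi v_i$ to the other components is a probe field, with $\|\mathbf B\|^2\le g$ and $(\mathbf B,v)=\phi_i$.

By spin-reversal symmetry $\langle\phi_i\rangle=0$, so Lemma 1(a) gives $\langle\phi_i^2\rangle\le3g^2$. Using $1-u_i\le\phi_i^2$ and Eq. (9),

$$\mu_1\ge1-3g^2-Cp.$$

*Second moment.* For $i\ne j$, regard $\tanh\phi_j$ as an affine function of $s_i$ with slope $\beta_{ij}$. Then $\langle\tilde s_i\tilde s_j\rangle=-\langle u_i\beta_{ij}\rangle$, and so

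$$\mu_2-\mu_1=-\frac1N\Big[\sum_{i\ne j}\langle u_i\beta_{ij}\rangle\Big].$$

Since $|\beta_{ij}|\le1$, pairs with $r_{ij}<2$ contribute at most $Cp$. For the other pairs, Taylor's theorem gives $|\beta_{ij}-K_{ij}u_j|\le K_{ij}^2$. These errors also total at most $Cp$. Finally, by Eq. (3),

$$-\sum_{r_{ij}\ge2}K_{ij}u_iu_j=-\Big\|\Pi\sum_iu_iv_i\Big\|^2+\sum_{r_{ij}<2}u_iu_j\,(v_i,\Pi v_j).$$

The last sum includes $i=j$, and each of its terms is at most $g$. Hence $\mu_2-\mu_1\le g+Cp$.

Given $\zeta>0$, choose $\gamma$ small, then $L$ large, then $p$ small, so that $\mu_0\le1+\zeta$, $\mu_1\ge1-\zeta$ and $\mu_2-\mu_1\le\zeta$. Then $\int(y-1)^2d\mu\le3\zeta$. By the Cauchy–Schwarz inequality, both $\int|y-1|\,d\mu$ and $|\mu_0-1|$ are $O(\sqrt\zeta)$. The bound on $\chi$ now follows from

$$\Big|\frac y{y+i\omega\tau_s}-\frac1{1+i\omega\tau_s}\Big|\le|y-1|.$$

The Debye absorption is $1/(2\cosh\ln\omega\tau_s)$. At the maximum of $\chi''$ it must be at least $\frac12-2\delta$, which gives the bound on $\tau_{\rm Max}$.

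The Gibbs entropy is at least the sum of the single-spin entropies conditioned on all other spins. A spin with mean $t$ has entropy at least $(1-t^2)\ln2$. Thus $S\ge\mu_1\ln2$. ∎

### C. Entropy and correlations at low temperature

**Theorem 3.** *For each $\delta>0$ there are $c>0$ and $x_0>0$ with the following property. For $x\le x_0$, zero field and all sufficiently large cubic samples,*

$$\chi_{SG}\ge1/\delta\quad\text{at }T=cT_x,\qquad S\le\delta\quad\text{for }0\le T\le cT_x.\tag{13}$$

We first show that two equilibrium configurations exert nearly the same mechanical force on most ions. We then show that, for random positions, this requires them to agree locally up to a spin reversal.

*Proof.* Measure lengths in units of $(x\rho)^{-1/3}$ and put $\epsilon=T_x/T$. Each site then occupies a volume $x$. The dipolar part of $-J_{ij}/T$ is $\epsilon\,\psi(\mathbf r_i-\mathbf r_j)$, where $\psi=(3z^2-r^2)/r^5$.

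Call a member $j$ of a set $A$ *tame in $A$* if $\sum_{l\in A\setminus j}r_{jl}^{-4}\le\Theta$. A spin has another spin within $\Theta^{-1/4}$ with probability at most $C\Theta^{-3/4}$. More distant spins contribute at most $C\Theta^{1/4}$ to the sum on average. By Markov's inequality, the mean number of spins not tame in $X$ is at most $C\Theta^{-3/4}N$.

*Step 1: forces freeze.* Fix the positions of all ions except $i$. Regard the partition function $Z$ as a function of a continuous position $\mathbf r_i$, with only dipolar couplings to $i$. The force on the ion is
$$\mathbf f_i=s_i\sum_{j\ne i}s_j\nabla\psi(\mathbf r_i-\mathbf r_j).$$
Because $\psi$ is harmonic,

$$\nabla\ln Z=\epsilon\langle\mathbf f_i\rangle,\qquad\nabla^2\ln Z=\epsilon^2\,\mathrm{Var}\,\mathbf f_i,\tag{14}$$

where the variance is summed over components.

Tile space with cubes of diameter $\Theta^{-1/4}/2$. Consider a cube containing a position at which $i$ would be tame. Throughout that cube, $\sum_jr_{ij}^{-4}\le16\Theta$. Hence $\mathbf f_i$ and its gradient are bounded by a constant $C_\Theta$, and for small $x$ the exchange does not act on $i$.

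By Eq. (14) and the divergence theorem, the integral of $\mathrm{Var}\,\mathbf f_i$ over the cube is at most $C_\Theta/\epsilon$. The integrand has Lipschitz constant at most $C_\Theta(1+\epsilon)$. For $x$ small enough, depending only on $\Theta$ and $\epsilon$, the lattice sum $x\sum\mathrm{Var}\,\mathbf f_i$ over the cube therefore obeys twice this bound.

On average, a sum over occupied sites equals $x/(1-x)$ times the sum over vacant sites with an ion inserted. At most $C_\Theta N$ cubes cover the sample, so

$$\Big[\sum_{i\text{ tame in }X}\mathrm{Var}\,\mathbf f_i\Big]\le C_\Theta N/\epsilon.\tag{15}$$

Take two independent replicas $s$ and $s'$, and define

$$A=\{j:s_j\ne s'_j\},\qquad\mathbf G(\mathbf r)=\sum_{j\in A}s_j\nabla\psi(\mathbf r-\mathbf r_j).$$

For $i\notin A$, the forces in the two replicas differ by $2s_i\mathbf G(\mathbf r_i)$. By Eq. (15), the mean number of tame spins $i\notin A$ with $|\mathbf G(\mathbf r_i)|>t$ is at most $C_\Theta N/\epsilon t^2$.

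*Step 2: $\mathbf G$ is small on few sites.* Tile the sample, apart from a negligible boundary layer, with $n$ cubic cells of volume $\Omega$. For small $x$ and large samples, $\Omega n/2\le N\le2\Omega n$.

Now let $A$ be any set of sites with any signs, and define $\mathbf G$ as above. Call a site outside $A$ *quiet* if $|\mathbf G|\le t$ there and its cell contains a member of $A$ that is tame in $A$.

We claim that for each $\nu>0$, and for small enough $t$ and $x$, no cell has more than $\nu/x$ quiet sites. The thresholds depend only on $\nu$, $\Theta$ and $\Omega$.

If the claim fails, there is a sequence of counterexamples with $t\to0$ and $x\to0$. Translate the offending cell to a fixed cube $Q$, and let $j$ be its tame member. Tameness bounds the number of points of $A$ in the concentric cube $3Q$. Along a subsequence, their number and signs are constant and their positions converge.

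The remaining points contribute a harmonic field bounded by $C\Theta$ on $2Q$. Along a further subsequence, this field converges locally uniformly inside $2Q$. The limit $\mathbf G_\infty$ of the whole field is thus real analytic inside $2Q$, except at finitely many points.

The field $\mathbf G_\infty$ is unbounded near $\lim\mathbf r_j$, because all other points stay at least $\Theta^{-1/4}$ away. It is therefore not identically zero, and its zeros and singular points in $\overline Q$ form a compact set of zero volume. Cover this set by finitely many open balls of total volume less than $\nu/2$. Eventually all quiet sites lie in these balls, which contain fewer than $\nu/x$ sites. This contradiction proves the claim.

*Step 3: few quiet sites are occupied.* Let $m=\lceil\zeta n\rceil$ and $\nu=\zeta e^{-1-5\Omega/\zeta}$. Occupations outside $A$ are independent of those in $A$. The probability that *some* signed set $A\subset X$ has $m$ occupied quiet sites is therefore at most

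$$\sum_{A\subset\Lambda}(2x)^{|A|}\frac{(\nu n)^m}{m!}\le e^{2N}\Big(\frac{e\nu}\zeta\Big)^m\le e^{-\Omega n}.$$

Return to the set $A$ defined by the replicas. Call a cell *mixed* if it has spins both in $A$ and outside $A$. A member of $A$ that is tame in $X$ is also tame in $A$. Every mixed cell therefore contains one of the following:

* a spin that is not tame in $X$;
* a tame spin outside $A$ with $|\mathbf G|>t$;
* an occupied quiet site.

The mean fraction of mixed cells is thus at most

$$C\Omega\Theta^{-3/4}+\frac{C_\Theta\Omega}{\epsilon t^2}+\zeta+e^{-\Omega n}.$$

Given $\Omega$ and $\zeta$, choose in turn $\Theta$ large, $t$ small, $\epsilon$ large, $x$ small and $n$ large. The fraction is then at most $4\zeta$.

*Step 4: conclusion.* In zero field, $\Gamma_{ij}^2=\langle s_is_i's_js_j'\rangle\ge0$. Discarding pairs in different cells gives

$$\chi_{SG}\ge\frac1N\sum_Q\Big[\Big\langle\Big(\sum_{i\in Q}s_is'_i\Big)^2\Big\rangle\Big].$$

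For large $\Omega$ and $\zeta\le1/16$, on average at least half the cells are unmixed and contain at least $\Omega/2$ spins. Hence $\chi_{SG}\ge\Omega/16$.

Next, suppose that a cell with $N_Q$ spins is mixed with thermal probability $P_Q$. The squared probabilities of its configurations, taken modulo reversal, sum to $1-P_Q$. One such configuration therefore has probability at least $1-P_Q$, and the entropy of the cell is at most $(2+P_QN_Q)\ln2$.

Subadditivity and the Cauchy–Schwarz inequality give
$$S\le C/\Omega+C\sqrt\zeta+o(1),$$
where the last term comes from the boundary layer. Take $\Omega$ large, $\zeta$ small and $c=1/\epsilon$. Since $S$ increases with $T$, its bound extends to all lower temperatures. ∎

## V. DISCUSSION

The theorems combine into two-sided scaling laws. For $K\ge2$, let $T_K(x)$ be the supremum of the temperatures at which $\chi_{SG}\ge K$ in arbitrarily large cubic samples in zero field. Theorems 1 and 3 give, for all small enough $x$,

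$$c_K\,x\le T_K(x)\le C\,x,\tag{16}$$

with $C$ independent of $K$. Every such contour of the spin-glass susceptibility thus scales with concentration with exponent exactly one.

Theorems 2 and 3 locate the entropy. For each $\delta>0$ there are $c$ and $C$ such that the electronic specific heat per spin, $C_m$, of large cubic samples obeys

$$\int_{cT_x}^{CT_x}\frac{C_m}{T}\,dT\ge\ln2-2\delta\tag{17}$$

for all small $x$. In particular, the residual entropy per spin tends to zero with $x$.

These results have three limitations.

1. The constant $c_K$ may tend to zero as $K$ grows, so Eq. (16) does not prove that $T_g>0$.
2. The constants are extreme; Sec. III D alone requires $pL^6\le1/2$. The theorems determine the asymptotic dependence on $x$, but give no numerical constraint at $x=0.018$.
3. Off-diagonal dipolar terms enter only to the extent that Eq. (11) or $\tau_s$ represents them. Theorems 2 and 3 concern the classical model, and Theorem 2 assumes a single attempt time.

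## VI. COMPARISON WITH OTHER WORK

### A. Experiment

Quilliam *et al.* [1] offered two readings of their high $T_g$ at $x=0.018$: a real enhancement, or a distortion of the fit by single-ion relaxation. Theorem 1 rules out any enhancement beyond a constant factor in the dilute limit of Eqs. (1) and (11), however strong the hyperfine coupling. Neither saturation nor a sublinear law such as $x^{0.7}$ can persist as $x\to0$.

Theorem 2 supports their single-ion account of the slow dynamics. At fixed, large $T/x$, the absorption peak sits at $\tau_s$ to within a small relative error that is uniform in $x$. This holds even though the couplings between close ions, measured in units of $T$, diverge as $1/x$. In that regime any large shift of the peak with dilution must come from $\tau_s$.

Equation (17) shows that an equilibrium specific-heat feature at a fixed temperature, such as 120 mK, carries a vanishing share of the electronic entropy as $x\to0$. Theorem 3 shows that the remainder does not survive to $T=0$.

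### B. Theory

Equation (16) agrees with the linear law found numerically by Andresen *et al.* [3], and it holds at arbitrarily low concentration. Their simulations remain the best evidence for $T_g>0$ and the best estimate of its coefficient.

Snider and Yu [16] reported a nonzero entropy near $T=0$ in simulations of dilute classical Ising dipoles. Our proof applies to any periodic three-dimensional lattice, and shows that such an entropy must disappear as $x\to0$. It also excludes a classical spin liquid whose $\chi_{SG}$ stays bounded in that limit. It does not address the quantum or nonequilibrium mechanisms proposed for the "antiglass."

Biltmo and Henelius [17] traced ultraslow relaxation to rare, strongly ordered clusters. Such clusters are present throughout the region covered by Theorems 1 and 2. They neither produce glass order there nor move the absorption peak appreciably. They may still govern the long-time tail and the dynamics nearer to $T_g$.

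## VII. CONCLUSIONS

For the dilute dipolar Ising model with its full long-range interaction, we have proved that $T_g=O(x)$, including with hyperfine coupling and single-ion tunneling. In the classical model, spin-glass correlations grow and the entropy is released at temperatures of order $x$. Well above that scale, the absorption peak measures the single-ion time. The main remaining problem is to bound $c_K$ in Eq. (16) away from zero, which would establish a transition at nonzero temperature.
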